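\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Hypersurfaces and linear spaces]{Hypersurfaces of fixed degree through generic disjoint linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlini, Catalisano and Geramita conjectured that a generic union of disjoint linear spaces in $\PP^n$ imposes the expected number of conditions on forms of every degree $d$. Disjointness means that the two largest dimensions satisfy $m_1+m_2<n$. For each $d\geq 13$ and $\varepsilon>0$ we prove the conjecture in degree $d$ when $m_1+m_2\leq(1-\varepsilon)n$ and $n$ is large. For each $d\geq3$ we prove it, up to an error $o(n^d)$, for all disjoint configurations.
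\end{abstract}

\maketitle

\section{Introduction}

A \emph{configuration of linear spaces} is a finite union $\Lambda\subset\PP^n$ of linear spaces, say of dimensions $m_1\geq\dots\geq m_s$. It is the projective form of a subspace arrangement. A basic question is how many hypersurfaces of degree $d$ contain $\Lambda$, that is, what the Hilbert function $HF(\Lambda,d)$ is. The question also arises in data modeling \cite{MYDF} and in the decomposition of polynomials \cite{CCG12}.

We recall what is known for generic $\Lambda$. The Hilbert polynomial $hp(\Lambda,d)$ was computed by Derksen \cite{Derksen}, and by Derksen and Sidman \cite{DS} it equals $HF(\Lambda,d)$ for $d\geq s$. Their regularity bound has been improved in \cite{CT,HHT} when $s$ is large compared with $n$. In low degrees much less is known. Hartshorne and Hirschowitz \cite{HH} proved that generic lines in $\PP^n$, $n\geq3$, satisfy
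\begin{equation}\label{conj}
HF(\Lambda,d)=\min\left\{\binom{n+d}{d},\ \sum_{i=1}^s\binom{m_i+d}{d}\right\}.
\end{equation}
Carlini, Catalisano and Geramita determined $HF(\Lambda,2)$ in \cite{CCG12}. In \cite{CCG10} they conjectured that (\ref{conj}) holds whenever the components are disjoint, i.e.\ whenever $m_1+m_2<n$. This is known for lines together with one plane \cite{CCG10}; see \cite{Ballico} for lines and a few planes, and \cite{AC} for a discussion of the conjecture. A general criterion of Blomenhofer and Casarotti \cite{BC} gives further cases, but for fixed $d$ it requires $m_1=O(\sqrt n)$.

In this paper we fix the degree, as in \cite{CCG12}, and allow any number of components, of dimensions which may be proportional to $n$. Our main result (Theorem \ref{main}) is that
\begin{quote}
\emph{formula (\ref{conj}) holds if $d\geq13$, $m_1+m_2\leq(1-\varepsilon)n$ and $n\geq n_0(d,\varepsilon)$.}
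\end{quote}
Thus, in each such degree, the conjecture is true in asymptotically its whole range of dimensions. For every $d\geq3$ we also prove (Theorem \ref{asymptotic}) that (\ref{conj}) holds up to $o(n^d)$ for \emph{all} disjoint configurations. If moreover $m_1+m_2\leq(1-\varepsilon)n$ and $n$ is large, it holds exactly unless the two terms of the minimum are within a factor $1\pm\varepsilon$ of each other. We do not prove the whole conjecture: our methods leave open this critical window for $3\leq d\leq12$ and the exact count at the boundary $m_1+m_2\sim n$, and we do not estimate $n_0$.

Section 2 collects some consequences of semicontinuity. In Section 3 we prove the asymptotic formula. A convexity argument reduces it to spaces of exactly half the dimension, with a few exceptions, and degenerations of pairs of spaces make room for the exceptions.

In Section 4 we remove the error term. We degenerate a few of the components so that they release many small generic pieces, and show that such pieces can fill exactly the gap left by the others. This strategy is modeled on iterative absorption in design theory \cite{GKLO}. We also use the Horace method and colliding linear spaces, which go back to \cite{HH}, and torus degenerations in the manner of \cite{Draisma,Dumnicki}. Section 5 gives an application to sums of forms in fewer variables.

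\section{Notation and preliminary results}

We work over $\CC$ and fix $d\geq3$. Let $N=n+1$, $V=\CC^N$ and $\Lambda=\bigcup\PP(V_i)$, with $s\geq2$ components. Since $(I_\Lambda)_2, (I_\Lambda)_3,\dots$ are the annihilators of the sums of the symmetric powers of the $V_i$, we have
\[
HF(\Lambda,d)=\dim\,(S^dV_1+\dots+S^dV_s).
\]

A \emph{system} in a vector space $U$ is a linear map $E\to U$ depending algebraically on a point of an irreducible variety. Typically $E=\bigoplus S^dV_i$ and the parameters are the linear maps $V_i\to V$. The \emph{rank} of a system is its rank for generic parameters, and its \emph{load} is $\dim E/\dim U$. A system is \emph{independent} if it is generically injective, and it \emph{spans} if it is generically surjective.

\begin{rem}\label{semi}
We use two facts constantly. First, the rank cannot increase if we specialize the parameters, or if we replace the span of some summands by one of its limits in the Grassmannian. Second, if the map respects filtrations of $E$ and $U$, then its rank is at least the sum of the ranks on the graded pieces. Each piece attains its rank on a dense open set, so \emph{a different specialization may be used for each piece}.
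\end{rem}

We will consider sequences with $N\to\infty$, passing to subsequences so that all the limits below exist. The \emph{size} of a space $A$ is $\lim\dim A/N$, and the \emph{ratio} of a subspace $A'\subset A$ is $\lim\dim A'/\dim A$. Loads are also taken in the limit. A system is \emph{asymptotically maximal} if its rank is
\[
\min\{\dim E,\dim U\}-o(N^d).
\]
In asymptotic statements we do not mention the rounding of dimensions, which changes ranks by $o(N^d)$.

Given vector spaces $A=(A_1,\dots,A_r)$, let $F(A)$ be a direct sum of spaces $S^{a_1}A_1\otimes\dots\otimes S^{a_r}A_r$ with $\sum a_t=d$. The next lemma is a weak multigraded relative of Green's restriction theorem \cite{Green}.

\begin{lem}\label{green}
Suppose that a subspace $K\subset F(A)$ meets $F(A')$ nontrivially for generic subspaces $A'_t\subset A_t$ of codimension $c_t$. Then $\dim K\geq\prod_t\binom{c_t}{a_t}$ for one of the multidegrees $(a_t)$ occurring in $F$.
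\end{lem}

\begin{proof}
The hypothesis is a closed condition on $A'$, so it holds for all $A'$. In this form it is a closed condition on $K$, invariant under $\prod GL(A_t)$. By Borel's fixed point theorem we may assume that $K$ is stable under the upper triangular matrices.

Let $A'_t$ be spanned by the basis vectors $e_i$ with $i>c_t$. Then $K\cap F(A')$ contains a weight vector, of some multidegree $(a_t)$. For $j\leq c_t<i$ the operator $e_j\,\partial/\partial e_i$ preserves $K$, and it does not kill a weight vector involving $e_i$. Applying $d$ such operators, we obtain weight vectors in $K$ supported on any prescribed $a_t$-subsets of $\{1,\dots,c_t\}$. These have distinct weights.
\end{proof}

\begin{cor}\label{shrink}
\begin{enumerate}
\item[(i)] Let $V_i\subset\CC^M$ be generic subspaces of dimension at most $m$. If $\sum\dim S^dV_i\leq\binom{M-m}{d}$, then the $S^dV_i$ are independent.
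\item[(ii)] Fix $\eta>0$. If a map $F(A)\to U$ has kernel of dimension $o(N^d)$, then for large $N$ it is injective on $F(A')$, where the $A'_t$ are generic subspaces of codimension at least $\eta N$.
\item[(iii)] Dually, if a map $E\to F(A)$ has cokernel of dimension $o(N^d)$, then for large $N$ it induces a surjection onto $F(A')$, where the $A'_t$ are generic quotients with $\dim A_t-\dim A'_t\geq\eta N$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma \ref{green} to the sum of the preceding $S^dV_j$, to the kernel, and to the annihilator of the image, respectively.
\end{proof}

\section{The asymptotic count}

We begin with a multilinear problem. Let $W_1,\dots,W_d$ be spaces of positive size. A \emph{box} in $W=W_1\otimes\dots\otimes W_d$ is a subspace $W'_1\otimes\dots\otimes W'_d$, and its \emph{ratios} are those of the $W'_l\subset W_l$.

Write each $W_l$ as a direct sum of $h_l$ two-dimensional spaces, which we call \emph{planes}. Then $W$ is a direct sum of \emph{cells}, indexed by $t=(t_1,\dots,t_d)$ and isomorphic to $Q=(\CC^2)^{\otimes d}$. A subspace $X\subset W$ is \emph{cellular} if it is the sum of its intersections $X_t$ with the cells.

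\begin{prop}\label{boxes}
A system consisting of a cellular subspace $X$ and a fixed number of generic boxes, all of whose ratios are at most $1/2$, is asymptotically maximal in each of the following cases:
\begin{enumerate}
\item[(i)] all the $X_t$ equal one subspace of $p\otimes q\otimes(\CC^2)^{\otimes(d-2)}$, where $p,q\in\CC^2$;
\item[(ii)] $\dim X_t\leq J$ for all $t$, where $2d(J+1)\leq2^{d-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
By adding, shrinking or deleting boxes we may assume that the load is $1$. Put $D=1$ in case (i) and $D=J+1$ in case (ii).

\medskip\noindent{\it Step 1: convexity.}
Fix $l$, the ratio of $X$, and the ratios of the boxes in the factors other than $W_l$. The vectors of ratios in $W_l$ which give load $1$ form a polytope, the intersection of a cube with a hyperplane. Write the given vector as a convex combination of vertices. Divide the planes of $W_l$ at random into groups with the corresponding proportions. Then $W$ splits into summands in each of which $X$ has its original ratio. We can specialize the boxes so that they split too, with ratios given by the vertices.

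So it is enough to treat the vertices, and a vertex has at most one coordinate different from $0$ and $1/2$. We do this for $l=1,\dots,d$ and delete the boxes with a zero ratio. Then \emph{in each factor at most one box has ratio different from $1/2$}.

Call a box \emph{perfect} if all its ratios are $1/2$, and \emph{exceptional} otherwise. There are at most $d$ exceptional boxes, each of load less than $2^{-d}$. In case (i) the number of perfect boxes is therefore at least $3\cdot2^{d-2}-(d-1)\geq2(d-1)$. In case (ii) it is at least $2^d-J-d\geq2(d-1)D+J$. Reserve $D$ pairs of perfect boxes for each index $l<d$. In case (ii) reserve also $J$ \emph{spare} perfect boxes.

\medskip\noindent{\it Step 2: degenerating a pair.}
Consider a pair reserved for $l$, and make its two boxes agree in all factors other than $W_l$ and $W_d$. We omit these factors from the notation. Choose bases $\{y_t,z_t\}$ of $W_l$ and $\{y'_u,z'_u\}$ of $W_d$, and integers $0\leq\varphi(t)\leq h_d$. Let the two boxes be spanned by
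\[
y_t\otimes y'_u\qquad\text{and}\qquad(y_t+\xi^{2\varphi(t)+1}z_t)\otimes(y'_u+\xi^{2u}z'_u).
\]
As $\xi\to0$ their sum tends to the span of
\begin{equation}\label{three}
y_t\otimes y'_u,\qquad y_t\otimes z'_u\quad(u\leq\varphi(t)),\qquad z_t\otimes y'_u\quad(u>\varphi(t)).
\end{equation}
Given a permutation $\sigma$, let $y_t,z_{\sigma(t)}$ be a generic basis of the $t$-th plane of $W_l$. Then $2h_d+\varphi(t)-\varphi(\sigma(t))$ of the vectors (\ref{three}) lie over that plane.

Now let $\psi(1),\dots,\psi(h_l)$ be real numbers with sum zero, lying in an interval of length $1$. We can order them so that all partial sums lie in that interval: at each step take a term whose sign is opposite to that of the current sum. Let $\sigma$ be the cyclic successor for this order. Let $\varphi(t)/h_d$ be, up to rounding, a suitable constant minus the partial sum preceding $t$. Then the number of vectors over the $t$-th plane is
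\begin{equation}\label{count}
(2+\psi(t))\,h_d+O(1).
\end{equation}

\medskip\noindent{\it Step 3: balancing the cells.}
In each factor $W_l$ with $l<d$, specialize every box, except the pairs reserved for $l$, to a sum of generic lines in distinct planes. The two members of a pair use the same lines.

Call \emph{column} the sum of the cells with given $t_1,\dots,t_{d-1}$. Let $h_d\,\nu(t_1,\dots,t_{d-1})$ be the total dimension contributed to this column by $X$ and the exceptional boxes. Changing one $t_l$ changes $\nu$ by at most $D$. Hence, if $\nu_l(t_1,\dots,t_l)$ denotes the mean of $\nu$ over the remaining indices, the function
\[
\psi(t_l)=\big(\nu_{l-1}(t_1,\dots,t_{l-1})-\nu_l(t_1,\dots,t_l)\big)/D
\]
is as in Step 2. For $l=1,\dots,d-1$ in turn, degenerate the $D$ pairs reserved for $l$ using this $\psi$. By Remark \ref{semi} we may do this separately for each $(t_1,\dots,t_{l-1})$. By (\ref{count}), every column now has load $1$.

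All the data in $W_d$ are still generic, and we specialize them separately in each column. In case (ii), choose integers $g(t_d)\in[0,2J]$ with sum $Jh_d$, so that the numbers $\dim X_t+g(t_d)$ differ by at most one along the column. Deal these units, plane after plane, to the $J$ spare boxes in rotation. Each spare box gets $h_d$ units, at most two in each plane, and we specialize it to a corresponding sum of generic lines and planes.

For each pair, let every plane of $W_d$ have a generic basis consisting of one $y'_u$ and one $z'_{u'}$. The first family in (\ref{three}) then puts one vector in every cell of the column. Each of the other two families, and each exceptional box, puts one vector in each cell of a set, of which only the cardinality is prescribed. Arrange the cells in a circle, starting with the fuller ones, and take these sets to be consecutive arcs, starting where the fuller cells end. The numbers of vectors in the cells then differ by at most one. Their mean is $2^d+o(1)$, so all but $o(h_d)$ cells of the column receive exactly $2^d$ vectors.

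\medskip\noindent{\it Step 4: a single cell.}
It remains to see that these $2^d$ vectors are independent. After choosing bases, write the monomials of $Q$ as words in $\{0,1\}^d$. The \emph{$l$-corner} with center $x$ is spanned by $x$ and the two words obtained from it by changing the $l$-th, respectively the last, letter.

A pair reserved for $l$ contributes part of an $l$-corner in generic bases. A spare box contributes part of $v\otimes\CC^2$, with $v$ a generic decomposable tensor. The other boxes contribute generic decomposable tensors, and such tensors extend any independent set to a basis. So it suffices to find a position in which $X_t$, the corners and the spaces $v\otimes\CC^2$ are independent.

In case (ii), degenerate $X_t$ to a span of words and forget the last letter. In the cube $\{0,1\}^{d-1}$ we must find an unused edge in direction $l$ for each $l$-corner, and an unused vertex for each spare box. There are $2^{d-2}$ disjoint edges in each direction, and at most $2J+2(d-1)(J+1)<2^{d-2}$ vertices are ever used. So this is possible.

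In case (i) we need disjoint corners, one for each $l<d$, avoiding the words which begin with $00$. For $d=3$ take the centers $010$, $101$. For $d=4$ take $1111$, $1000$, $0100$. To pass from $d-1$ to $d\geq5$, insert a $0$ before the last letter of each word used. Since $3(d-2)<3\cdot2^{d-3}$, some allowed word with a $0$ in this place is unused. Changing this $0$ to $1$ gives the center of the last corner.
\end{proof}

We next allow one box to be larger than half.

\begin{prop}\label{bigbox}
Let $0<\gamma<1/2$. A system of a fixed number of generic boxes is asymptotically maximal if the first box has all its ratios equal to $1-\gamma$ and the other boxes have ratios at most $\gamma$.
\end{prop}

\begin{proof}
We may assume that the load is $1$. Call a factor \emph{old} if the ratios in it are as in the statement. Call it \emph{even}, respectively \emph{full}, if the first box has ratio $1/2$, respectively $1$, and the others have ratios at most $1/2$. We prove the result for all systems of load $1$ whose factors are of these three kinds, at least two of them not full. We use induction on the number of old factors. If there are none, make the first box cellular and apply Proposition \ref{boxes}(i), after reordering the factors.

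Let $W_l$ be old. Write $W_l=W'\oplus W''$, with ratios $2\gamma$ and $1-2\gamma$, and let the first box take half of $W'$ and all of $W''$. If $b$ is the product of its other ratios, the fractions of $W$ left free in the two summands are $\gamma(2-b)$ and $(1-2\gamma)(1-b)$. Divide each of the other boxes between $W'$ and $W''$ in these proportions. Both summands then have load $1$. A box of ratio $\alpha\leq\gamma$ in $W_l$ gets ratio at most $1/2$ in $W'$, and ratio $\alpha(1-b)/(1-b+\gamma b)\leq\alpha$ in $W''$. So $W'$ is even and $W''$ is full, and the induction applies unless only one other factor $W_{l'}$ is not full.

In that case write $b=1-\gamma'$, where $\gamma'\in\{\gamma,1/2\}$. Before splitting $W_l$, apply the convexity argument to the other factors. Apart from the first box and at most $d-1$ others, all the boxes then have ratio $\gamma'$ in $W_{l'}$ and $1/2$ in the full factors. Let $\rho$ be the sum of the ratios in $W_l$ of these boxes. Since the load is $1$,
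\[
2^{2-d}\gamma'\big(\rho+(d-1)\gamma\big)\geq1-(1-\gamma)(1-\gamma')\geq\gamma'(1+\gamma),
\]
and so $\rho\geq2^{d-2}$. Give such a box, of ratio $\alpha$ in $W_l$, the ratio $2^{d-2}\alpha/\rho$ in $W''$, and put everything else in $W'$.

Using consecutive arcs of a cyclically ordered basis, we can make all but $o(N)$ of the basis vectors of $W''$ lie in exactly $2^{d-2}$ of these boxes. Over such a vector, we specialize them to the $2^{d-2}$ products of complementary halves in the full factors, and to a complement of the first box in $W_{l'}$. Thus the summand belonging to $W''$ has load $1$ and is asymptotically maximal. The summand belonging to $W'$ then has load $1$ too, and the induction applies to it.
\end{proof}

\begin{rem}\label{multilinear}
To pass to symmetric powers, split $V$ into $L$ summands of equal size, and specialize each $V_i$ to a sum of generic subspaces of the summands, all with the ratio of $V_i$. The products of $d$ distinct summands make up all of $S^dV$ except a fraction $O(1/L)$. On each of them the $S^dV_i$ induce generic boxes, with the original load. We then let $L\to\infty$.
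\end{rem}

\begin{thm}\label{asymptotic}
Fix $d\geq3$ and $\varepsilon>0$. Let $\Lambda\subset\PP^n$ be a generic configuration with $m_1+m_2<n$, and put $R=\binom{n+d}{d}$ and $P=\sum\binom{m_i+d}{d}$. If $n$ is large in terms of $d$ and $\varepsilon$, the following statements hold.
\begin{enumerate}
\item[(i)] $HF(\Lambda,d)\geq\min\{R,P\}-\varepsilon R$.
\item[(ii)] If $P\geq(1+\varepsilon)R$, then $HF(\Lambda,d)=R$.
\item[(iii)] If $P\leq(1-\varepsilon)R$ and $m_1+m_2\leq(1-\varepsilon)n$, then $HF(\Lambda,d)=P$.
\end{enumerate}
\end{thm}

\begin{proof}
Take a sequence of counterexamples, and let $\alpha_i$ be the size of $V_i$.

(i) We may assume that $P\leq2R$ and $\alpha_1<1$. Given $\eta>0$, all but a bounded number of the $V_i$ have dimension at most $\eta N$. Divide these small spaces into a number of groups which is bounded independently of $\eta$. By Corollary \ref{shrink}(i), each group can be placed independently in the symmetric power of a generic space of size at most $\min\{1/4,(1-\alpha_1)/2\}$, leaving only $O(\eta N^d)$ dimensions of it unused. Replace the groups by these spaces. The new system has a bounded number of members, so it is asymptotically maximal by Remark \ref{multilinear} and Proposition \ref{boxes}(i) or \ref{bigbox}. Now let $\eta\to0$.

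(ii) Apply (i) in a space of dimension $(1+\eta)N$, where the load still exceeds $1$, and project to $V$ using Corollary \ref{shrink}(iii).

(iii) Replace the small spaces as in (i), and then increase the size of every space by a small positive amount. The spaces remain disjoint and the load remains less than $1$. By (i) the kernel has dimension $o(N^d)$, and Corollary \ref{shrink}(ii) applies.
\end{proof}

\section{The exact count}

We first show that small generic pieces can fill a gap of unknown shape. Let $F(k)$ denote either $S^dA$ or $A\otimes S^{d-1}A'$, where $\dim A=\dim A'=k$, and put $f(k)=\dim F(k)$. A \emph{diagonal of order $r$} in $F(k)$ is the map $S^d\CC^r\to F(k)$ given by $y^d\mapsto u(y)^d$, respectively $y^d\mapsto u(y)\otimes u'(y)^{d-1}$, for linear maps $u,u'$.

\begin{lem}\label{absorb}
There is a constant $C=C(d)$ with the following property. If $f(k)/4\leq w\leq f(k)$, then there are positive integers $k_j\leq k$ with
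\[
\sum_j\dim S^d\CC^{k_j}=w,\qquad\sum_{k_j\leq x}k_j\leq Cx\quad\text{for all }x\geq0,
\]
such that, for any given $w$-dimensional quotient $G$ of $F(k)$, the direct sum of generic diagonals of orders $k_j$ maps isomorphically onto $G$.
\end{lem}

\begin{proof}
Put $L_0=8d\cdot d!$. Choose in turn a small $\eta>0$, a large multiple $L$ of $L_0$, a small $\zeta>0$ and a large $k_0$, all depending only on $d$. For $k\leq k_0$ take $w$ diagonals of order $1$.

Let $k>k_0$. Cut $\{1,\dots,k\}$ into $L$ nearly equal intervals, and let $k'$ be the total length of the first $L/L_0$ of them. Take as many diagonals of order $r=\lfloor\zeta k\rfloor$ as are needed for their total dimension to be $w-w'$, with
\[
f(k')/2\leq w'\leq 3f(k')/4.
\]

\medskip\noindent{\it Claim:} These diagonals are independent in $G$, and together with a generic $F(k')\subset F(k)$ they span $G$.

\medskip
Granting this, the quotient of $G$ by the diagonals is a $w'$-dimensional quotient of $F(k')$, and we conclude by induction. Each stage uses a bounded number of diagonals, and their orders decrease geometrically. This gives the bound $Cx$.

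\medskip\noindent{\it Proof of Claim:}
Both properties are open and invariant conditions on $G$, so we may assume that $G^*$ is Borel-fixed. Then $G$ is the projection onto a set $M$ of monomials which is closed under lowering indices. The set $M$ contains all monomials with indices at most $k'$. Otherwise each of its monomials would have an index less than $k'$, and $w\leq dk'k^{d-1}<f(k)/4$. We specialize $F(k')$ to the span of these monomials.

The intervals grade $F(k)$ into $O(L^d)$ \emph{blocks}, each a product of symmetric powers of spaces of dimension about $k/L$. Consider the components in one block $B$ of generic diagonals of order $r$. Each is injective, and lies in the corresponding product of symmetric powers of generic $r$-dimensional subspaces. By Lemma \ref{green} they are independent until they fill all but a fraction $O(\zeta L)$ of $B$. In particular they are independent if their load is at most $1-\eta$.

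They span $B$ if their load is at least $1+\eta$. Indeed, enlarge each factor of $B$ by a proportion $\eta/(2d)$. The diagonals fill all but a fraction $O(\zeta L)$ of the enlarged block. As $\zeta$ is small, Lemma \ref{green}, applied to the annihilator of their span, shows that they map onto $B$ under generic projections.

Now assign each diagonal to a block. If a diagonal is assigned to the multidegree $a$, rescale its coordinates in the $v$-th interval by $\xi^{-2a_v}$ and its source by $\xi^{|a|^2}$. Rescale also the part of $G$ of multidegree $b$ by $\xi^{|b|^2}$, where $|\cdot|$ is the Euclidean norm. The component of the diagonal in multidegree $b$ is then multiplied by $\xi^{|a-b|^2}$. Letting $\xi\to0$, we may assume that each diagonal maps only to its own block.

If a block meets $M$, then the block obtained by lowering all its intervals by one lies in $M$. Hence only $O(L^{d-1})$ blocks meet $M$ without lying in it, and their total dimension is $O(k^d/L)$. So the blocks lying in $M$ can accommodate independent diagonals of total dimension
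\[
(1-\eta)w-O(k^d/L)-O(L^d\zeta^dk^d)\geq w-w'.
\]
On the other hand, the blocks which meet $M$ and are not in $F(k')$ are spanned by diagonals of total dimension
\[
(1+\eta)(w-f(k'))+O(k^d/L)+O(L^d\zeta^dk^d)\leq w-w'.
\]
This proves the Claim.
\end{proof}

We will obtain diagonals from the following configurations. Let $H\subset V$, fix $0\neq z\in\CC^2$, and let $K_j$ be vector spaces. A \emph{Segre family} of \emph{type 1}, respectively \emph{type 2}, consists of $d+1$, respectively $d+2$, spaces
\[
V_i=\bigoplus_j\,(p_{ij}\otimes K_j)\ \oplus\ V'_i.
\]
Here $p_{ij}\in\CC^2$ and $V'_i\subset H$ are generic. The spaces $\CC^2\otimes K_j$ are mapped generically to $V$, subject in type 1 to the condition $z\otimes K_j\subset H$.

Any $d+1$ members span $S^d\CC^2\otimes S^dK_j$. In particular, the span of a family of type 1 contains $S^d(z\otimes K_j)$. Moreover, the summands $S^d(p_{ij}\otimes K_j)$ of the last member are redundant: in $S^dV/S^dH$ for type 1, and in $S^dV$ for type 2. When we regard the family as a system, \emph{we omit these summands from its source}.

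\begin{lem}\label{segre}
Let $d\geq4$, and let $V'\subset H$ and the $\CC^2\otimes K_j$ be independent subspaces of $V$. In type 1, suppose also that $\bigoplus(\CC^2/z)\otimes K_j$ injects into $V/H$. Let the $V'_i$ be generic subspaces of $V'$ of ratio less than $1/2$.

Then, for large $N$, the part of the family of positive degree in the $K_j$ is independent, in $S^dV/S^dH$ for type 1 and in $S^dV$ for type 2. If instead $V'$ is a sum of planes and each $V'_i$ is a sum of generic lines in distinct planes, the kernel of this part has dimension $o(N^d)$.
\end{lem}

\begin{proof}
Start with the second situation. Fix degrees $a_j$ in the $K_j$ and $b_t$ in the planes, with $a=\sum a_j\geq1$. Put $\pi=\prod(a_j+1)$ and $\pi'=\prod(b_t+1)$. Each member contributes at most one space $v\otimes\bigotimes S^{a_j}K_j$. The vectors $v$ are generic points of an irreducible variety spanning a space of dimension $(\pi-1)\pi'$ in type 1, and $\pi\pi'$ in type 2. So it suffices that this dimension be at least the number of contributing members.

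If some $a_j=d$, this holds because of the omitted summands. Otherwise $\pi\pi'\geq2d$, which settles type 2. In type 1 we have $(\pi-1)\pi'\geq a(d-a+1)\geq d+1$ for $2\leq a\leq d-1$, and $\pi-1\geq2d-1$ for $a=d$. For $a=1$ we have $\pi'\geq2d-2$ unless only one plane occurs, and these multidegrees have total dimension $O(N^2)$. This proves the second assertion, and the first one for $a\geq2$.

For $a=1$ and generic $V'_i$, the $d+1$ spaces $S^{d-1}V'_i$ are independent by Theorem \ref{asymptotic}(iii), since $(d+1)2^{1-d}<1$.
\end{proof}

The next lemma extends the asymptotic count to systems which contain a Segre family. It is the only place where we need $d\geq13$.

\begin{lem}\label{slab}
Let $d\geq13$ and let $I$ be a finite set. For $i\in I$ let $0<\alpha_i<1/2$ and $\alpha_i<\theta_i<1$. Suppose that $\theta_i<1/2$ for all but at most $2d+4$ indices, and that
\[
\sum_{i\in I}\theta_i\alpha_i^{d-1}=1.
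\]
Then there is $\delta>0$ with the following property. Let $V$ have size within $\delta$ of $1$, and let $V/H$ have size $\tau\in(0,\delta)$. Consider a system in $S^dV/S^dH$ consisting of:
\begin{enumerate}
\item[(a)] the spaces $S^dV_i/S^d(V_i\cap H)$, $i\in I$, where $V_i$ has size within $\delta$ of $\alpha_i$ and is generic subject to its image in $V/H$ having size $\theta_ix$, with $x$ independent of $i$;
\item[(b)] a Segre family, taken modulo the $S^dV'_i$, whose members have size at most $\max\alpha_i+\delta$ and for which $\bigoplus K_j$ has size at most $\delta\tau$;
\item[(c)] possibly one generic $A\otimes S^{d-1}A'$, with $A\subset V/H$ and $A'\subset H$ of size at most $\delta\tau$.
\end{enumerate}
If its load $\lambda$ is within $\delta$ of $1$, then the system is asymptotically maximal.
\end{lem}

\begin{proof}
Implied constants depend only on $d$, the $\alpha_i$ and the $\theta_i$.

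Write $V=T\oplus H$, and decompose both summands into planes. Choose a basis $y,z$ of $\CC^2$ and bases of the $K_j$. Send the resulting basis vectors of the $\CC^2\otimes K_j$ to coordinate vectors in distinct planes, which we call \emph{special}. These planes lie in $T$, except that in type 1 the vectors of $z\otimes K_j$ go to $H$. Let the $V'_i$ be sums of generic lines in the other planes of $H$.

Now degenerate the span of the Segre family, by the diagonal torus, to a span $X$ of monomials. By Lemma \ref{segre} we lose only $o(N^d)$ dimensions. The monomials of $X$ in a product of $d$ distinct planes all have the same multidegree with respect to the basis vectors of the $K_j$ and the nonspecial planes. So there are at most $d+2$ of them. Moreover, each monomial of $X$ involves a special plane.

Write $T=T_1\oplus\dots\oplus T_L$, dividing evenly the planes, the special planes and the space $A$. Put $H_u=T_{u+1}\oplus\dots\oplus T_L\oplus H$. We split off the pieces $S^dH_{u-1}/S^dH_u$ for $u=1,\dots,L$ in turn. At the $u$-th step we specialize $V_i\cap H_{u-1}$ so that its image in $T_u$ has size $\theta_ix_u$, with $x_u$ chosen so that the piece has load $\lambda$. Since $X$ and (c) contribute $O(\delta)$ to this load, we get $x_u=(1+O(\delta))\tau/L$. Since the total load is a strictly increasing function of $x$, we get $\sum x_u=x$.

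It suffices to show that the induced system in $T_u\otimes S^{d-1}H_u$ is asymptotically maximal, since it accounts for all but a fraction $O(1/L)$ of the $u$-th piece and we may let $L\to\infty$. The $i$-th space has ratio $\theta_i+O(\delta)$ in $T_u$ and $\alpha_i+O(\delta)$ in $H_u$. It is not generic in $H_u$: it is subject to the condition that its image in $H_u/H$ has ratio $\theta_i+O(\delta)$.

Divide the planes of $H_u$ at random into groups, as in Remark \ref{multilinear}. We reduce to systems in $T_u\otimes W_2\otimes\dots\otimes W_d$, all of the same load. Here $W_l=(W_l\cap H)\oplus(W_l\cap T)$, and the boxes are subject to the same condition in each $W_l$. For $l=2,\dots,d$ in turn, split $W_l$ into these two summands (if $u<L$), and divide the boxes of (a) between them so that both parts have the same load. The contributions of $X$ and (c) to each load are $O(\delta)$, so we can do this giving the $i$-th box the ratio $\alpha_i+O(\delta)$ in both summands. This is a specialization, because $\alpha_i<\theta_i$.

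We are left with systems consisting of generic boxes and a cellular space with at most $d+2$ dimensions in each cell. All the ratios are less than $1/2$, except the first ratio of at most $2d+4$ boxes. Specialize these boxes to sums of planes in the first factor, and to sums of generic lines in the others. In a cell, each of them contributes at most a space $\CC^2\otimes v$, with $v$ generic and decomposable. These spaces are independent of each other and of $X$, by the count in Step 4 of Proposition \ref{boxes}. Adding them to $X$, we get a cellular space with at most $J=5d+10$ dimensions in each cell. For $d\geq13$ we have $2d(5d+11)\leq2^{d-2}$, so Proposition \ref{boxes}(ii) applies.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $d\geq13$ and $\varepsilon>0$. There is an integer $n_0$ such that, for $n\geq n_0$, every generic configuration $\Lambda\subset\PP^n$ of linear spaces of dimensions $m_1\geq\dots\geq m_s$, with $m_1+m_2\leq(1-\varepsilon)n$, satisfies
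\[
\dim(I_\Lambda)_d=\max\left\{\binom{n+d}{d}-\sum_{i=1}^s\binom{m_i+d}{d},\ 0\right\}.
\]
\end{thm}

\begin{proof}
Take a sequence of counterexamples with $n\to\infty$.

\medskip\noindent{\it Step 1: normalization.}
We first make the source have dimension exactly $\dim S^dV$. If it is smaller, we add points. If it is larger, we delete or shrink components, and finally replace one $S^dV_i$ by a monomial subspace containing the symmetric power of a coordinate hyperplane of $V_i$. It suffices to show that the resulting system spans.

Let $\alpha_i$ be the size of $V_i$ and put $\mu=1-\sum\alpha_i^d$. Choose $i(N)\to\infty$ so slowly that the first $i(N)$ spaces have total load $1-\mu$. The others have dimension $o(N)$. If $\mu>0$, divide them into $q$ groups of load $\mu/q$, where $(\mu/q)^{1/d}<\varepsilon/2$. By Corollary \ref{shrink}(i), each group can be placed independently in the symmetric power of a space of size $(\mu/q)^{1/d}$, where its span has codimension $o(N^d)$. Degenerate this span to a Borel-fixed one. If the latter misses $e_j^d$, it misses all monomials in $e_j,e_{j+1},\dots$, so it contains all monomials which avoid the last $o(N)$ basis vectors.

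After renumbering, we have generic spaces $V_i$ of sizes $\alpha_1\geq\alpha_2\geq\cdots$ and subspaces $E_i\subset S^dV_i$, with
\[
\sum\dim E_i=\dim S^dV,\qquad\sum\alpha_i^d=1,\qquad\alpha_1+\alpha_2<1.
\]
We have $E_i=S^dV_i$ with a bounded number of exceptions. These are spanned by monomials, and contain all monomials which avoid certain $o(N)$ basis vectors. Below, those basis vectors are always placed in $H$, and in $V'_i$ if $V_i$ belongs to a Segre family.

\medskip\noindent{\it Step 2: the constants.}
Put $\beta=\alpha_2$, so that $0<\beta<1/2$ and $\alpha_1<1-\beta$. Then
\begin{equation}\label{capacity}
\sum_{i\geq2}\alpha_i^{d-1}\geq\frac{1-\alpha_1^d}{\beta}>\sum_{j=0}^{d-1}(1-\beta)^j\geq2-\beta^{d-1}.
\end{equation}
In particular at least $2^d$ of the $\alpha_i$ are positive. Let $\Phi=\{2,\dots,2d+5\}$. Let $G_1$ consist of the next $d+1$ indices, $G_2$ of the next $d+2$, and $\Omega$ of all later indices with $\alpha_i>0$. Since $\Phi$ has one element more than $G_1\cup G_2$, (\ref{capacity}) gives
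\[
\sum_{\Phi}\alpha_i^{d-1}+\frac12\sum_{\Omega}\alpha_i^{d-1}>1.
\]
Replace $\Omega$ by a finite subset for which this still holds, and put $I=\Phi\cup\Omega$. As $\sum_I\alpha_i^d<1$, there are $\theta_i\in(\alpha_i,1)$ for $i\in\Phi$ and $\theta_i\in(\alpha_i,1/2)$ for $i\in\Omega$ with $\sum_I\theta_i\alpha_i^{d-1}=1$.

Take $\delta$ from Lemma \ref{slab}. Choose $\tau>0$ small in terms of $\delta$ and the $\alpha_i$, then $\kappa>0$ small in terms of $\tau$, and put $k=\lfloor\kappa N\rfloor$. Let $H\subset V$ have size $1-\tau$, and set
\[
U_1=S^dV/S^dH,\qquad U_2=S^dH.
\]
Let $F_1(k)=A\otimes S^{d-1}A'\subset(V/H)\otimes S^{d-1}H\subset U_1$ and $F_2(k)=S^dA''\subset U_2$, for generic $k$-dimensional subspaces $A,A',A''$. Denote their dimensions by $f_1(k)$ and $f_2(k)$.

\medskip\noindent{\it Step 3: the degeneration.}
Put $w_2=\lfloor f_2(k)/2\rfloor$. Specialize the spaces indexed by $G_1$ to a Segre family of type 1, in which the $\dim K_j$ are the orders given by Lemma \ref{absorb} for $F_2(k)$ and $w_2$. For $i\in I$, let the image of $V_i$ in $V/H$ have size $\theta_ix$. Put all the other spaces in $H$.

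The $E_i$ induce a system $\Sigma_1$ in $U_1$. With the redundant summands omitted, its source has dimension
\[
\sum\dim E_i/(E_i\cap S^dH)-w_2=:\dim U_1-w_1.
\]
By continuity we can choose $x$, with $x/\tau$ close to $1$, so that $w_1=(1/2+o(1))f_1(k)$.

Next specialize the spaces indexed by $G_2$ to a Segre family of type 2 inside $H$, using the orders given by Lemma \ref{absorb} for $F_1(k)$ and $w_1$. This does not affect $\Sigma_1$. The spaces $E_i\cap S^dH$ form a system $\Sigma_2$ in $U_2$. With the redundant summands omitted, its source has dimension
\[
\sum\dim(E_i\cap S^dH)-w_1=\dim U_2-w_2.
\]

The span of the first family also contains the spaces $S^d(z\otimes K_j)$. They are diagonals in $U_2$. Since $\Sigma_2$ involves only the parts $V'_i$ of the first family, their parameters are independent of those of $\Sigma_2$.

Finally, move the last member of the second family, replacing each $y\in p_{ij}\otimes K_j$ by $y+\xi u_j(y)$, where $u_j$ is a generic linear map to $V$. The element $y^d$ lies in the span of the other $d+1$ members. Hence the limit of the total span as $\xi\to0$ contains, besides the span at $\xi=0$, the elements $u_j(y)y^{d-1}$. They form diagonals in $U_1$, whose parameters are independent of those of $\Sigma_1$.

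By Remark \ref{semi} it is enough to show that, for $r=1,2$, the system $\Sigma_r$ and the diagonals in $U_r$ span $U_r$. We may specialize these diagonals into $F_r(k)$. So by Lemma \ref{absorb} the theorem follows from the next statement.

\medskip\noindent{\it Claim:} For large $N$, the system $\Sigma_r$ is independent, and together with $F_r(k)$ it spans $U_r$.

\medskip\noindent{\it Proof of Claim:}
First observe that $\Sigma_r$, with or without $F_r(k)$, is asymptotically maximal, and remains so if the sizes and $x$ are changed slightly. For $r=1$ this is Lemma \ref{slab}. For $r=2$, choose $H'\subset H$ with $H/H'$ of size $\tau$. Specialize the spaces indexed by $I$ and the second family as in Lemma \ref{slab}, so that $S^dH/S^dH'$ has load $1$, and put all the other spaces in $H'$. Then apply Lemma \ref{slab} to $S^dH/S^dH'$, and Theorem \ref{asymptotic}(i) to $S^dH'$, where the spaces are generic and disjoint.

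With $F_r(k)$ added, the load is greater than $1$. It remains so if we slightly increase the sizes of $H$ and $V/H$. The cokernel then has dimension $o(N^d)$, and projecting back gives the second assertion, by Corollary \ref{shrink}(iii).

For the first assertion we may replace each $E_i$ by $S^dV_i$. The load is less than $1$; let $\eta>0$ be small compared with the difference. Since $\sum\alpha_i^d=1$, Corollary \ref{shrink}(i) lets us replace all but a bounded number of the spaces by a single generic subspace of $H$ of size $\eta$. By Lemma \ref{absorb}, the $K_j$ of dimension at most $\eta N$ have total size at most $C\eta$, and the number of the other $K_j$ is bounded.

Place the spaces $\CC^2\otimes K_j$, for these small $K_j$, in a direct summand $Z$ of the ambient space, and place everything else in a complement of $Z$, compatibly with $H$. The system is now graded by the degree in $Z$. In positive degree only the Segre family occurs, and it is independent by Lemma \ref{segre}.

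In degree zero we have a system of the same kind as $\Sigma_r$, still of load less than $1$. Its source is a sum of products of symmetric powers of a bounded number of spaces. Increase the sizes of all these spaces slightly, doing so for the images of the $V_i$, $i\in I$, in $V/H$ by increasing $x$. The load stays below $1$, so the kernel has dimension $o(N^d)$. By Corollary \ref{shrink}(ii), the system in degree zero is independent.
\end{proof}

When the number of components is fixed, our two theorems give the whole Hilbert function.

\begin{cor}
Let $\alpha_1\geq\dots\geq\alpha_s\geq0$, with $\alpha_1+\alpha_2<1$ and $\sum\alpha_i^d\neq1$ for $3\leq d\leq12$. Let $\Lambda\subset\PP^n$ be a generic configuration of $s$ linear spaces with $m_i/n\to\alpha_i$. Then, for large $n$, formula (\ref{conj}) holds in every degree.
\end{cor}

\begin{proof}
The cases $d\leq1$ are clear, and $d=2$ is \cite{CCG12}. For $d\geq s$ we have $HF(\Lambda,d)=hp(\Lambda,d)$, because $I_\Lambda$ is $s$-regular \cite{DS}. The finitely many remaining degrees are covered by Theorems \ref{asymptotic} and \ref{main}.
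\end{proof}

\section{An application: sums of forms in fewer variables}

It is asked in \cite[Section 5]{CCG12} when, for given linear forms $l_{i,j}\in\CC[y_0,\dots,y_n]$, every form of degree $d$ can be written as
\begin{equation}\label{decomp}
f_1(l_{1,0},\dots,l_{1,m_1})+\dots+f_s(l_{s,0},\dots,l_{s,m_s}),
\end{equation}
with the $f_i$ homogeneous of degree $d$. The question is answered there for $d=2$ and generic linear forms. In the range of Theorem \ref{main}, counting the coefficients of the $f_i$ decides both existence and uniqueness.

\begin{cor}
Let $d\geq13$, $m_1+m_2\leq(1-\varepsilon)n$ and $n\geq n_0(d,\varepsilon)$, and let the $l_{i,j}$ be generic. Every form of degree $d$ has an expression (\ref{decomp}) if and only if
\[
\sum_{i=1}^s\binom{m_i+d}{d}\geq\binom{n+d}{d}.
\]
Such an expression, when it exists, is unique if and only if the left side is at most the right side.
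\end{cor}

\begin{proof}
Let $V$ be the space of linear forms and let $V_i$ be the span of the $l_{i,j}$. Existence and uniqueness are the surjectivity and the injectivity of $\bigoplus S^dV_i\to S^dV$. This map has maximal rank by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{GKLO23}

\bibitem[AC21]{AC}
T.~Aladpoosh and M.~V. Catalisano.
\newblock On the Hartshorne--Hirschowitz theorem.
\newblock {\em J. Pure Appl. Algebra}, 225(12):106761, 2021.

\bibitem[Bal11]{Ballico}
E.~Ballico.
\newblock Postulation of disjoint unions of lines and a few planes.
\newblock {\em J. Pure Appl. Algebra}, 215:597--608, 2011.

\bibitem[BC25]{BC}
A.~T. Blomenhofer and A.~Casarotti.
\newblock On defectivity of joins, reducible secants and Fr\"oberg's conjecture.
\newblock arXiv:2509.10443, 2025.

\bibitem[CCG10]{CCG10}
E.~Carlini, M.~V. Catalisano, and A.~V. Geramita.
\newblock Bipolynomial Hilbert functions.
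\newblock {\em J. Algebra}, 324(4):758--781, 2010.

\bibitem[CCG12]{CCG12}
E.~Carlini, M.~V. Catalisano, and A.~V. Geramita.
\newblock Subspace arrangements, configurations of linear spaces and the quadrics containing them.
\newblock {\em J. Algebra}, 362:70--83, 2012.

\bibitem[CT26]{CT}
A.~Conca and M.~C. Tsakiris.
\newblock On the Castelnuovo--Mumford regularity of subspace arrangements.
\newblock {\em J. Eur. Math. Soc.}, to appear.

\bibitem[Der07]{Derksen}
H.~Derksen.
\newblock Hilbert series of subspace arrangements.
\newblock {\em J. Pure Appl. Algebra}, 209(1):91--98, 2007.

\bibitem[Dra08]{Draisma}
J.~Draisma.
\newblock A tropical approach to secant dimensions.
\newblock {\em J. Pure Appl. Algebra}, 212:349--363, 2008.

\bibitem[DS02]{DS}
H.~Derksen and J.~Sidman.
\newblock A sharp bound for the Castelnuovo--Mumford regularity of subspace arrangements.
\newblock {\em Adv. Math.}, 172(2):151--157, 2002.

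\bibitem[Dum07]{Dumnicki}
M.~Dumnicki.
\newblock Cutting diagram method for systems of plane curves with base points.
\newblock {\em Ann. Polon. Math.}, 90:131--143, 2007.

\bibitem[GKLO23]{GKLO}
S.~Glock, D.~K\"uhn, A.~Lo, and D.~Osthus.
\newblock The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$.
\newblock {\em Mem. Amer. Math. Soc.}, 284, 2023.

\bibitem[Gre89]{Green}
M.~Green.
\newblock Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann.
\newblock In {\em Algebraic curves and projective geometry}, volume 1389 of {\em Lecture Notes in Math.}, pages 76--86. Springer, Berlin, 1989.

\bibitem[HH82]{HH}
R.~Hartshorne and A.~Hirschowitz.
\newblock Droites en position g\'en\'erale dans l'espace projectif.
\newblock In {\em Algebraic geometry (La R\'abida, 1981)}, volume 961 of {\em Lecture Notes in Math.}, pages 169--188. Springer, Berlin, 1982.

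\bibitem[HHT26]{HHT}
X.~Hong, Y.-S. Huang, and M.~C. Tsakiris.
\newblock Order-tight bounds for the Castelnuovo--Mumford regularity of subspace arrangements.
\newblock arXiv:2612.24661, 2026.

\bibitem[MYDF08]{MYDF}
Y.~Ma, A.~Y. Yang, H.~Derksen, and R.~Fossum.
\newblock Estimation of subspace arrangements with applications in modeling and segmenting mixed data.
\newblock {\em SIAM Rev.}, 50(3):413--458, 2008.

\end{thebibliography}
\end{document}
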